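\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Embedded ancient solutions to the affine curve shortening flow]{\textbf{Classifying embedded compact ancient solutions to the affine curve shortening flow with total curvature below $6\pi$}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study embedded compact ancient solutions to the affine curve shortening flow without assuming convexity. We construct a non-convex one, a crescent lying between two translating parabolas. We prove that if the total curvature of an embedded compact ancient solution is bounded, then its limit as $t\to-\infty$ is a multiple of $2\pi$, and that if this limit is less than $6\pi$, then the solution is a shrinking ellipse or an affine image of the crescent. A second new solution shows that $6\pi$ is sharp. The method combines Sturmian arguments, two interior estimates for the speed, and a moving frame in which the crescent is convex.
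\end{abstract}

\maketitle

\section{Introduction}
A family of plane curves $\Gamma_t$, parametrized by $X(\cdot,t)$, moves by the affine curve shortening flow (ACSF) if
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}\cdot\mathbf{n}=\kappa^{\frac13},
\end{equation}
where $\mathbf{n}$ is the inner normal, $\kappa$ is the signed curvature, and the cube root is the real one. Convex closed curves shrink to elliptic points, by the work of Sapiro and Tannenbaum \cite{ST} and Andrews \cite{An}. The theory for non-convex curves is due to Angenent, Sapiro and Tannenbaum \cite{AST}. They proved that every smooth embedded closed curve is the initial curve of a unique solution, that this solution stays embedded until it shrinks to a point, and that its total curvature $\int|\kappa|\,d\ell$ does not increase.

A solution is ancient if it is defined on a time interval $(-\infty,T)$. Chen \cite{Chen} proved that every convex compact ancient solution to ACSF is a shrinking ellipse. Ivaki \cite{Iv} gave another proof, and the higher dimensional result is due to Loftin and Tsui \cite{LT}. Convex ancient solutions for other powers of the curvature were studied in \cite{B+} and \cite{CS}. For the Euclidean curve shortening flow, Daskalopoulos, Hamilton and Sesum \cite{DHS} showed that the convex compact ancient solutions are the circles and the Angenent ovals; see also \cite{Wang} and \cite{BLT}. Recently Choi, Seo, Su and Zhao \cite{CSSZ} proved that every embedded compact ancient solution of that flow with bounded total curvature is convex. Examples with unbounded total curvature had been constructed in \cite{Cha} and \cite{ZOKA}.

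It is natural to ask whether convexity can be removed from Chen's theorem in the same way. We show that it can not. ACSF has its own version of the Angenent oval, which has bounded total curvature but is not convex. We then classify all solutions up to the next possible value of the total curvature. To our knowledge, no non-convex embedded compact ancient solution to ACSF was known before.

We work with classical solutions. That is, near each point, in suitable unimodular coordinates, $\Gamma_t$ is the graph of a function $y(x,t)$ with $y_x$, $y_{xx}$, $y_t$ continuous and
\begin{equation}\label{graph}
y_t=(y_{xx})^{\frac13}.
\end{equation}
If $A$ is an invertible affine map, then $A\Gamma_t$ is a solution after time is multiplied by $|\det A|^{2/3}$. Two solutions related in this way, up to a time translation, are called equivalent. For a compact ancient solution we put
$$\Theta=\lim_{t\to-\infty}\int_{\Gamma_t}|\kappa|\,d\ell\in[2\pi,\infty].$$
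Our examples are built on the following two solutions of \eqref{graph}:
$$Y_0(x,t)=\frac{x^2}{2}+t,\qquad Y_1(x,t)=\frac{x^5}{20}+tx.$$

\begin{theorem}\label{t1}
For $\nu=0$ and $\nu=1$ there is an embedded compact ancient solution to ACSF which lies in $\{|y-Y_\nu(x,t)|\le1\}$. It has $\Theta=4\pi$ if $\nu=0$, and $\Theta=6\pi$ if $\nu=1$.
\end{theorem}

We call the solution with $\nu=0$ the \emph{crescent}. Our main theorem is the following.

\begin{theorem}\label{t2}
Let $\Gamma_t$ be an embedded compact ancient solution to ACSF. If $\Theta$ is finite, it is an integer multiple of $2\pi$. If $\Theta<6\pi$, then $\Gamma_t$ is a shrinking ellipse or is equivalent to the crescent.
\end{theorem}

The proof also describes the crescent. In the coordinates $(x,y-Y_0)$ it is convex and sweeps out a strip. As $t\to-\infty$ it consists of two sheared Grim Reapers, up to an exponentially small error.

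Several of our tools have well known models. Lemma \ref{sturm} is a Sturmian argument as in \cite{Ma} and \cite{AST}. The auxiliary functions in Lemmas \ref{upper} and \ref{lower} are modelled on those of Tso \cite{Tso} and Pogorelov, and the doubling of variables is that of \cite{IL}. The iteration which confines the solution to a strip is inspired by Wang \cite{Wang}. Comparing the curvature with that of a translating solution is an idea from \cite{BLT}; there it rests on the differential Harnack inequality, which is not available here. The explicit non-compact solutions we use are self-similar, and we do not claim them as new; such solutions are studied in \cite{COT}, \cite{CL} and \cite{YZ}.

\section{Maximum principles and interior estimates}
Closed curves are oriented counterclockwise and parametrized by $\sigma\in\mathbb{R}/\mathbb{Z}$, and $\Omega_t$ is the region enclosed by $\Gamma_t$. The tangent angle $\theta(\sigma,t)$ is a continuous function with $\theta(\sigma+1,t)=\theta(\sigma,t)+2\pi$. A \emph{moving arc} is a part $\sigma_-(t)\le\sigma\le\sigma_+(t)$ of the solution, with $\sigma_\pm$ continuous. We use freely the avoidance principle: two disjoint solutions stay disjoint as long as no endpoint of one meets the other. The letters $C$ and $c$ denote positive constants.

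Where $\kappa\ne0$ the equation is uniformly parabolic and the solution is smooth. There, differentiating \eqref{graph} gives
\begin{equation}\label{lin}
\mathcal{L}y_t=0,\qquad \mathcal{L}y=\tfrac23y_t,\qquad\text{where }\ \mathcal{L}=\partial_t-\frac{1}{3y_t^2}\partial_{xx},
\end{equation}
and $u=|\kappa|^{1/3}$, as a function of $(\theta,t)$, satisfies
\begin{equation}\label{angle}
u_t=\tfrac13u^4(u_{\theta\theta}+u).
\end{equation}
At inflection points we use only the following fact. If $W$ is a constant multiple of the difference of two solutions of \eqref{graph}, both with $|y_{xx}|\le B$, then
\begin{equation}\label{diff}
W_t\text{ and }W_{xx}\text{ have the same sign, and }|W_t|\ge c_B|W_{xx}|,
\end{equation}
where $c_B=\frac13B^{-2/3}$. This applies to the difference quotients of a solution in $x$ or in $t$.

\begin{lemma}\label{mp}
\emph{(i)} Let $\Phi$ be $\theta$, an affine function of $(x,y)$, or $y-Y(x,t)$ where $Y$ solves \eqref{graph}. On any moving arc, over a compact time interval, $\Phi$ attains its maximum and its minimum at the initial time or at an endpoint.

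\emph{(ii)} Let $y$ solve \eqref{graph} in a rectangle, and suppose that $y_x\ge0$ there. Then on each open horizontal segment above the bottom, $y_x$ is positive everywhere or nowhere. The same statement holds for $y_t$.
\end{lemma}
\begin{proof}
(i) In the last two cases, near a critical point on the curve, $\Phi$ is a multiple of a difference of two graphical solutions. So the usual argument applies to $\Phi\mp\epsilon t$. Applied to difference quotients, the same argument shows that $y_x$ satisfies the maximum principle on rectangles.

Now suppose that $\theta\le\theta_0$ at the initial time $t_1$ and at the endpoints, and that $\theta$ first reaches $\theta_0+\epsilon(1+t-t_1)$ at time $t^*$. A component of the contact set is a point or a segment. Near it the solution is a graph over a rectangle with top $t^*$, whose sides we choose off the contact set. Then $y_x$ is larger on the contact set than on the bottom and the sides, a contradiction. The minimum is treated in the same way.

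(ii) Suppose that the derivative is positive at $(x_0,t_0)$, and let $x_0<x_1<x_2$; the other side is symmetric. For small $\delta$, the difference quotients $W$ with small step are nonnegative on $[x_0,x_2]\times[t_0-\delta,t_0]$ and have a uniform positive lower bound on its left side. Put
$$\psi=\epsilon\big(e^{\mu(k(t-t_0+\delta)-(x-x_0))}-1\big),\qquad k=\frac{x_2-x_0}{\delta},\quad \mu>\frac{k}{c_B}.$$
For small $\epsilon$, independent of the step, $\psi\le W$ on the bottom and the sides. Since $0<\psi_t<c_B\psi_{xx}$, \eqref{diff} excludes a negative minimum of $W-\psi$. Hence $W(x_1,t_0)\ge\psi(x_1,t_0)>0$, and we let the step tend to zero.
\end{proof}

\begin{lemma}\label{sturm}
Let $\Phi$ be a continuous function on a moving arc which has property \emph{(i)} of Lemma \ref{mp} on every moving subarc. Suppose that at some time $\Phi$ takes alternating signs $e_1,\dots,e_n\in\{\pm1\}$ at points $\sigma_1<\dots<\sigma_n$. Suppose also that, at all times, $e_1\Phi$ is strictly increasing near $\sigma_-$ and $e_n\Phi$ is strictly decreasing near $\sigma_+$. Then $\Phi$ takes these signs, in this order, at every earlier time. On a closed curve, the number of sign changes of a function with property \emph{(i)} does not increase.
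\end{lemma}
\begin{proof}
The function $\rho(t)=\max_{\sigma_1\le\dots\le\sigma_n}\min_i e_i\Phi(\sigma_i,t)$ is continuous. If $\rho(t)>0$, cut the arc at zeros of $\Phi(\cdot,t)$ between the maximizing points. On the $i$-th piece the maximum of $e_i\Phi(\cdot,t)$ is at least $\rho(t)$, and it exceeds the values at the two ends of the piece. By continuity and property (i), the maximum on this piece is at least as large at slightly earlier times. Thus $\rho(t')\ge\rho(t)$ for $t'$ slightly less than $t$, and hence for all $t'<t$. The proof for closed curves is the same.
\end{proof}

\begin{lemma}\label{upper}
Let $Q=[x_0-R,x_0+R]\times[t_0-\tau,t_0]$. Let $y$ solve \eqref{graph} in $Q$, or in a relatively open subset containing $(x_0,t_0)$ at whose relative boundary $y_t\to-\infty$. If $0\le y\le H$, then
$$y_t(x_0,t_0)\le C\Big(\frac H\tau+\Big(\frac H{R^2}\Big)^{\frac13}\Big)$$
with an absolute constant $C$. Moreover, a uniformly bounded sequence of solutions in $Q$ has a subsequence for which $y,y_x,y_{xx},y_t$ converge locally uniformly in the interior.
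\end{lemma}
\begin{proof}
Put $U=y_t$, $\varphi=y+H$, $s=t-t_0+\tau$ and $\zeta=1-(x-x_0)^2/R^2$. Consider a positive maximum of $Z=s\zeta U\varphi^{-1/2}$. There $U_x/U=\varphi_x/(2\varphi)-\zeta_x/\zeta$, and \eqref{lin} gives
\begin{align*}
0\le\mathcal{L}\log Z&=\frac1s-\frac{U}{3\varphi}+\frac1{3U^2}\Big(\frac{U_x^2}{U^2}+\frac{\zeta_x^2}{\zeta^2}-\frac{\zeta_{xx}}\zeta-\frac{\varphi_x^2}{2\varphi^2}\Big)\\
&\le\frac1s-\frac U{6H}+\frac{14}{3U^2R^2\zeta^2}.
\end{align*}
Hence $s\zeta U\le C(H+\tau(H/R^2)^{1/3})$ at this point. As $H\le\varphi\le2H$, the estimate follows.

For a bounded sequence, this estimate applied to $\pm y$ bounds $y_t$ and $y_{xx}$ locally. Let $W$ be a difference quotient in $t$, and let $(x_1,t_1)$ be an interior point. For $t\le t_1$ and $(x,t),(x',t)$ in a fixed small neighborhood of it, consider
$$W(x,t)-W(x',t)-A|x-x'|^{\frac12}-B\big((x-x_1)^2+t_1-t\big).$$
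We choose first $B$ and then $A$ large, so that a positive maximum can not lie on the bottom or the sides. At such a maximum $x\ne x'$, $W_{xx}(x,t)\le2B-A/4$, $W_{xx}(x',t)\ge0$ and $W_t(x,t)-W_t(x',t)\ge-B$. For large $A$ this contradicts \eqref{diff}. Therefore $y_t$, and with it $y_{xx}=y_t^3$, is locally uniformly H\"older continuous in $x$. The last assertion follows from the Arzel\`a--Ascoli theorem and interpolation.
\end{proof}

\section{The limit of the total curvature}
In this section $\Gamma_t$ is an embedded compact ancient solution.

\begin{lemma}\label{arcs}
The number of sign changes of $\kappa$ does not increase in time. If it is at least $2k$ at some time, then $\Theta\ge2\pi(k+1)$.
\end{lemma}
\begin{proof}
Let $P=(\sigma_0,t_0)$ with $\kappa(P)\ne0$. Let $S(P)$ be the set of points which can be reached from $P$ by a path in $\{\kappa\ne0\}$ along which $t$ does not increase. We apply the maximum principle to \eqref{angle} on $S(P)$ twice.

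First, $S(P)$ reaches every earlier time, since otherwise $u$ would vanish on its parabolic boundary, and so at $P$. Hence $P$ is the end of a continuous path $\sigma=\sigma(t)$, $t\le t_0$, on which $\kappa\ne0$. Paths carrying opposite signs can not meet. This proves the first assertion.

Second, the interval $\theta(S(P))$ has length at least $\pi$. Otherwise there are $\theta_0$ and $\mu>1$ with $\cos\mu(\theta-\theta_0)\ge c>0$ on it. For a large constant $A$ and any $t_1<t_0$, the function $A(t-t_1)^{-1/4}\cos\mu(\theta-\theta_0)$ is a strict supersolution of \eqref{angle}, so it bounds $u$ on $S(P)\cap\{t>t_1\}$. Letting $t_1\to-\infty$ gives $u(P)=0$, which is false.

Now take $2k$ points at time $t_0$ at which $\kappa$ alternates in sign. The paths from the $k$ points with $\kappa>0$ divide the curve into $k$ moving arcs. Fix one of them. It contains a point $P$ with $\kappa(P)<0$, and also $S(P)$. Let $E_t$ be the set of numbers $\theta_0$ such that $\theta(\sigma_1,t)>\theta_0>\theta(\sigma_2,t)$ for some $\sigma_1<\sigma_2$ on this arc. By Lemma \ref{sturm}, $E_t$ increases as $t\to-\infty$. The union of the sets $E_t$ contains $\theta(S(P))$, and the measure of $E_t$ is at most the integral of $\kappa_-=\max(-\kappa,0)$ over the arc. We add these estimates and use $\int|\kappa|\,d\ell=2\pi+2\int\kappa_-\,d\ell$.
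\end{proof}

\begin{lemma}\label{quant}
If $\Theta<\infty$, then $\Theta$ is a multiple of $2\pi$. If $\Theta=4\pi$, then after a rotation and a time translation we have, for $t\le0$,
\begin{equation}\label{two}
\Omega_t=\{a(t)<x<b(t),\ f(x,t)<y<g(x,t)\}.
\end{equation}
Here $f$ and $g$ solve \eqref{graph}, and $\kappa>0$ on the closure of the graph of $f$. The function $g(\cdot,t)$ is convex on an interval and concave on each side of it.
\end{lemma}
\begin{proof}
We may assume that $\Theta>2\pi$. By Lemma \ref{arcs}, at all early times $\kappa$ has exactly $2k\ge2$ sign changes, and there are $2k$ continuous paths on which $\kappa$ alternates in sign. Between a path with $\kappa>0$ and the next one, $\theta$ rises to a maximum $\beta(t)$ and then falls. By Lemma \ref{mp}(ii), $\kappa\ne0$ on this arc wherever $\theta<\beta(t)$. The minima $\alpha(t)$ of $\theta$ are described in the same way. By Lemma \ref{mp}(i), the maxima increase and the minima decrease as $t\to-\infty$. Since $\Theta<\infty$, they have finite limits $\beta_\infty$ and $\alpha_\infty$. We claim that all $2k$ limits are congruent modulo $\pi$.

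Fix a maximum $\beta$ and a small $\epsilon>0$. For early $t$, let $A_t$ be the arc around this maximum on which $\theta\ge\beta_\infty-\epsilon$. It is a moving arc, since $\kappa\ne0$ at its ends. Choose unimodular coordinates whose $x$-axis and $y$-axis have the directions $\beta_\infty$ and $\beta_\infty-\epsilon$. Then $A_t$ is the graph of a nondecreasing solution $y(x,t)$, with $y_x\to+\infty$ at both ends. By Lemma \ref{mp}(ii) we have $y_x>0$, that is, $\beta(t)<\beta_\infty$. On the other hand, $\min y_x\to0$ as $t\to-\infty$.

We compare $y$ with the solutions of \eqref{graph} which start from a step function:
$$\psi(x,s)=H\int_0^{Hxs^{-3/2}}\Big(1+\frac{27}{16}\xi^4\Big)^{-\frac12}d\xi,\qquad s>0.$$
They satisfy $|\psi|<2H$. Given $N$, choose a point $(x_*,t_*)$ at which $y_x<1/(2N^2)$. Let $\tau>0$, $H=\tau^{3/4}/N$ and $|x_1-x_*|\le N\tau^{3/4}$. Then $\psi_x(x_*-x_1,\tau)\ge1/(2N^2)$. So, for a suitable constant $y_0$, the function
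$$\Phi=y(x,t)-\psi(x-x_1,t-t_*+\tau)-y_0$$
vanishes at $(x_*,t_*)$ with $\Phi_x<0$. By Lemma \ref{sturm} it takes the signs $+,-$ in this order at every time in $(t_*-\tau,t_*]$. In particular it has a zero at which $y_x\le\psi_x$. As $t\downarrow t_*-\tau$ this zero tends to $x_1$, because $y_x$ has a positive lower bound while $\psi_x\to0$ uniformly away from the step. Hence $y(\cdot,t_*-\tau)$ is defined at $x_1$, and
$$|y(x_1,t_*-\tau)-y(x_*,t_*)|\le\frac{4\tau^{3/4}}N\qquad\text{whenever }|x_1-x_*|\le N\tau^{3/4}.$$
Since $N$ is arbitrary, the graphs $|t|^{-3/4}A_t$ converge locally uniformly, as $t\to-\infty$, to the whole line through the origin with direction $\beta_\infty$. The same holds at the minima. For small $\epsilon$ the $2k$ arcs are disjoint, because $\Gamma_t$ is embedded. So their limit lines can not cross, and the claim follows.

Each concave arc therefore turns, in the limit, by a positive multiple of $\pi$. Thus $\Theta=2\pi+2\sum(\beta_\infty-\alpha_\infty)$ is a multiple of $2\pi$. If $\Theta=4\pi$, then $k=1$, and after a rotation $\alpha_\infty=\pi/2$ and $\beta_\infty=3\pi/2$. At early times $\theta$ rises from $\alpha(t)-2\pi$ to $\beta(t)$ and falls to $\alpha(t)$, where $\pi/2<\alpha(t)<\beta(t)<3\pi/2$. The only vertical tangents are at $\theta=\pm\pi/2$ on the rising part. This gives \eqref{two} with the stated properties.
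\end{proof}

\section{Proof of the existence theorem}\label{exist}
Fix $\nu\in\{0,1\}$ and put $z=y-Y_\nu(x,t)$. Equation \eqref{graph} becomes
\begin{equation}\label{zeq}
z_t=(x^{3\nu}+z_{xx})^{\frac13}-x^\nu.
\end{equation}
This equation does not involve $t$ explicitly, and all straight lines of the $(x,z)$-plane are stationary. We denote by $K_t$ the closure of $\Omega_t$, drawn in the $(x,z)$-plane.

For $\nu=0$, equation \eqref{zeq} is invariant under translations of $x,z,t$, the reflection $x\mapsto-x$, the shears $z\mapsto z+kx$, and the scalings $(x,z,t)\mapsto(\lambda x,\lambda^2z,\lambda^2t)$. Each of these maps takes a solution of ACSF to an equivalent one. For a graph $x=p(z,t)$ the equation with $\nu=0$ reads
\begin{equation}\label{peq}
p_t=p_z+(p_{zz}-p_z^3)^{\frac13}.
\end{equation}
Let
$$\gamma(z)=-\frac z2+\frac13\log\cos\frac{\sqrt3z}{2},\qquad|z|<\omega:=\frac\pi{\sqrt3}.$$
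Then
\begin{equation}\label{wave}
-\gamma''=3\gamma'^2+3\gamma'+1,
\end{equation}
so $x=\gamma(z)-t$ solves \eqref{peq}. We call this solution the \emph{wave}. Since $\omega>1$, there is $C_0$ such that the convex set $\{x<\gamma(z)\}$ contains $\{x\le-C_0,\ |z|\le1\}$ and lies in $\{x\le C_0\}$.

Return to general $\nu$, and suppose that $K_t$ is convex. Then $\Omega_t$ has the form \eqref{two}, and $U=g_t$ and $V=f_t$ satisfy $U\le x^\nu\le V$. Hence $K_t$ decreases in time. Whenever \eqref{two} holds we write
$$w=g-f,\qquad h(t)=w(0,t),\qquad d(t)=\min(-a(t),b(t)).$$

\begin{lemma}\label{thick}
Let $n=2+2\nu$. If $K_t$ is convex for $t_1\le t\le t_2$ and $d(t_2)>0$, then $x^{2\nu}w_t\ge\frac43w_{xx}$ and
$$h(t_2)\ge h(t_1)\Big(1-\frac{(20(t_2-t_1))^{1/n}}{d(t_2)}\Big).$$
\end{lemma}
\begin{proof}
We have $w_t\le0$ and $w_{xx}=(U^2+UV+V^2)w_t$. Also $U^2+UV+V^2\ge\frac34\max(U^2,V^2)\ge\frac34x^{2\nu}$. This gives the first inequality. On $|x|\le d(t_2)$, compare $w$ with
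$$\psi=h(t_1)\Big(1-\frac{(x^n+20(t-t_1))^{1/n}}{d(t_2)}\Big).$$
On the sides $\psi\le0\le w$, and at time $t_1$ we have $\psi\le w$ by concavity. For $t>t_1$ we have $x^{2\nu}\psi_t<\frac43\psi_{xx}$, except at $x=0$ when $\nu=1$. So a negative minimum of $w-\psi$ could occur only there. In that case $w_{xx}\ge\psi_{xx}=0$, hence $U=V$ and $w_t=0>\psi_t$, which is again impossible.
\end{proof}

\emph{Proof of Theorem \ref{t1}.}
Step 1. We choose approximating solutions. Let $\chi$ be the smooth function with $\chi(\xi)=0$ for $\xi\le0$ and $\chi''(\xi)=\xi e^{-1/\xi}$ for $\xi>0$. For large $j$ we start the flow from the curve whose region in the $(x,z)$-plane is
$$\{z^2+\chi(|x|-j)\le1\},$$
and call the resulting regions $K_t^j$. The starting time will be chosen in Step 2. By Lemmas \ref{mp}(i) and \ref{sturm}, every affine function of $(x,z)$ changes sign at most twice on $\partial K^j_t$. So $K_t^j$ is convex, and it lies in $\{|z|\le1\}$. By uniqueness it is symmetric under $(x,z)\mapsto(-x,(-1)^\nu z)$, so $a=-b$.

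The initial upper boundary is $z=G(x)=(1-\chi(\xi))^{1/2}$, where $\xi=|x|-j$. For $\xi>0$ the function $-G''/\xi$ increases with $\xi$, and hence so does $-G''/|x|^{3\nu}$ when $j$ is large. Thus $g_{xx}=x^{3\nu}+G''$ is positive on exactly one interval. In the same way $f_{xx}$ is negative on exactly one interval if $\nu=1$, and nowhere if $\nu=0$. So the initial curve has $1+\nu$ concave arcs in the $(x,y)$-plane, and each turns by less than $\pi$. Whatever the starting time, it follows that
\begin{equation}\label{tc}
\int|\kappa|\,d\ell\le(4+2\nu)\pi
\end{equation}
along the flow.

Step 2. We prove estimates independent of $j$. By \eqref{zeq},
$$c\,\frac{|z_{xx}|}{x^{2\nu}+|z_{xx}|^{2/3}}\le|z_t|\le C\,\frac{|z_{xx}|}{x^{2\nu}+|z_{xx}|^{2/3}}.$$
The resulting inequalities between normal speeds extend to vertical tangents by continuity. They provide two strict barriers. In $\{|x|\le B\}$, with $B\ge1$, the wave slowed down by a factor $cB^{-2\nu}$ is an outer barrier for $K^j_t$. An ellipse in the $(x,z)$-plane, shrinking $C$ times faster than under ACSF of that plane, is an inner barrier.

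By the outer barrier, for large $B$ the function $b$ decreases from $B$ to $B/2$ in time at most $CB^{1+2\nu}=CB^{n-1}$. By Lemma \ref{thick}, during this time $h$ is multiplied by at least $1-CB^{-1/n}$. Initially $h=2$. Taking the product over dyadic values of $B$, we find $B_0$, independent of $j$, such that $h\ge1$ as long as $b\ge B_0$. Since the solution shrinks to a point, we can choose the starting time so that $b(0)=B_0$.

For $t\le0$ the convex set $K^j_t$ has area at least $b(t)$, and it contains an ellipse of comparable area. The area of $K_0^j$ is at most $4B_0$. So the two barriers give
\begin{equation}\label{bb}
c|t|^{\frac1{n-1}}\le b(t)\le C(1+|t|)^{\frac32}.
\end{equation}
In particular the starting times tend to $-\infty$ as $j\to\infty$.

Step 3. We pass to the limit. On compact subintervals of $(-\infty,0]$ the convex sets $K_t^j$ are uniformly bounded and have areas bounded below. They are equicontinuous in $t$, since they decrease and small discs are inner barriers. By Blaschke's selection theorem a subsequence converges to a continuous family of convex bodies $K_t$, $t\le0$.

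Near a point of $\partial K_t$, and at nearby times, the curves $\partial K_t^j$ are uniformly Lipschitz graphs. In a smaller neighborhood the same is true of their images in the $(x,y)$-plane. By Lemma \ref{upper} the limit is an embedded compact ancient solution on $(-\infty,0)$, and it satisfies \eqref{tc}.

Both $f$ and $g$ differ from $Y_\nu$ by at most $1$, and $b(t)\to\infty$ by \eqref{bb}. So at early times $g$ is not concave, and if $\nu=1$ then $f$ is not convex. Hence $\kappa$ changes sign at least $2+2\nu$ times. Lemma \ref{arcs} now gives $\Theta=(4+2\nu)\pi$. \qed

\section{Proof of the main theorem}
The first assertion of Theorem \ref{t2} is contained in Lemma \ref{quant}. If $\Theta=2\pi$, then $\kappa\ge0$ at all times. By Lemma \ref{mp}(ii) the solution is strictly convex and smooth, so it is a shrinking ellipse by \cite{Chen}. It remains to prove that any two solutions with $\Theta=4\pi$ are equivalent.

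Take such a solution in the form \eqref{two}, with $a(0)<0<b(0)$, and let $D=\{a(t)<x<b(t),\ t\le0\}$. As before $U=g_t$ and $V=f_t$. We have $V>0$, and $U$ is positive somewhere. Since $\kappa>0$ at the two vertical tangents, $a$ increases, $b$ decreases, and
$$V\to+\infty,\qquad U\to-\infty\qquad\text{at the sides of }D.$$
We first prove a lower bound for $V$.

\begin{lemma}\label{lower}
Let $(x_0,t_0)\in D$ and $\eta=L(x)-f(x,t)$, where $L$ is affine. Suppose that at time $t_0-\tau$ we have $\eta\le H$ and $\{\eta>0\}\subset\{|x-x_0|<R\}$. If $\eta(x_0,t_0)\ge H/4>0$, then $V(x_0,t_0)\ge c_1\tau^{1/2}/R$, with an absolute constant $c_1>0$.
\end{lemma}
\begin{proof}
The two conditions at time $t_0-\tau$ persist, since $\eta$ decreases in time. Put $s=t-t_0+\tau$ and $\xi=x-x_0$. The function $Z=s^{1/2}\eta^2e^{\xi^2/4R^2}/V$ attains its maximum over $\{\eta>0,\ 0<s\le\tau\}$, because $V\to\infty$ at the sides of $D$. At the maximum $V_x/V=2\eta_x/\eta+\xi/(2R^2)$, so $V_x^2/V^2\ge2\eta_x^2/\eta^2-1/(4R^2)$. By \eqref{lin} we have $\mathcal{L}\eta<0$, and therefore
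$$0\le\mathcal{L}\log Z\le\frac1{2s}+\frac1{3V^2}\Big(\frac{2\eta_x^2}{\eta^2}-\frac1{2R^2}-\frac{V_x^2}{V^2}\Big)\le\frac1{2s}-\frac1{12V^2R^2}.$$
Hence $\max Z\le CRH^2$. We evaluate $Z$ at $(x_0,t_0)$.
\end{proof}

\emph{Proof of Theorem \ref{t2}.} Put $M=\sup_DU>0$ and $m=\inf_DV<\infty$.

Step 1. We show that $M\le Cm$, so that $M$ and $m$ are both finite and positive, and that
\begin{equation}\label{growth}
w\le C(1+x^2+|t|)\qquad\text{in }D.
\end{equation}

Fix $(x_0,t_0)\in D$ and let $V_0=V(x_0,t_0)$. Let $\tau$ be large, $t_1=t_0-\tau$, and
$$R=\frac{c_1\tau^{1/2}}{2V_0},\qquad I_r=[x_0-r,x_0+r].$$
Subtract from $f$ and $g$ the tangent line of $f(\cdot,t_1)$ at $x_0$. This is a unimodular affine map and does not change $U$, $V$ or $w$. Now $f\ge0$ for $t\ge t_1$. Let $H_0=f(x_0,t_0)>0$.

We claim that $I_R\subset(a(t_1),b(t_1))$ and $f(\cdot,t_1)\le4H_0$ on $I_R$. If not, then by symmetry we may assume that $a(t_1)\ge x_0-R$ or $f(x_0-R,t_1)\ge4H_0$. In both cases, by the convexity of $f$, Lemma \ref{lower} applies with $L=2H_0(1-(x-x_0)/R)$ and $H=4H_0$. It gives $V_0\ge2V_0$, which proves the claim. With $r=R/16$, convexity now gives $f(\cdot,t_1)\le H_0/4$ on $I_r$.

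Next we bound $g$. Under ACSF the area of an ellipse, raised to the power $2/3$, decreases at a universal rate. Since $\Omega_0$ is bounded and $\tau$ is large, every ellipse in $\Omega_{t_1}$ has area at most $C\tau^{3/2}$, with $C$ absolute. The same then holds for triangles.

Let $x_1\in I_{r/2}$ and suppose that $g_1=g(x_1,t_1)\ge H_0/2$. On at least one side of $x_1$, the graph of $g(\cdot,t_1)$ lies above the segment from $(x_1,g_1)$ to $(x_0\pm r,0)$. Indeed, if $x_1$ is in one of the two concave parts, we take the side facing away from the convex part. If $x_1$ is in the convex part, we take a side on which $g\ge g_1$ up to the end of that part, and use concavity afterwards. Consequently $\Omega_{t_1}$ contains an open triangle of height $g_1/2$ and base $r/4$. This proves
$$g(\cdot,t_1)\le H_1:=\frac{H_0}2+\frac{C\tau^{3/2}}{R}\qquad\text{on }I_{r/2}.$$

With $\rho=r/2$, the function
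$$H_1+\frac{2\rho\,(t-t_1)^{3/2}}{\rho^2-(x-x_0)^2}$$
is a supersolution of \eqref{graph} for $|x-x_0|<\rho$. It can not touch $g$ from above at the sides of $D$, where $g$ has a vertical tangent. So $g\le H_0/2+C\tau^{3/2}/R$ in $D\cap(I_{r/4}\times[t_1,0])$. At $(x_0,t_0)$ this gives $H_0\le C\tau^{3/2}/R$. Therefore
$$0\le f<g\le CV_0\tau\qquad\text{in }D\cap(I_{r/4}\times[t_1,0]),$$
with $C$ absolute. This implies \eqref{growth}. At any fixed point of $D$, once $\tau$ is large, it also gives $U\le CV_0$ by Lemma \ref{upper}. Hence $M\le Cm$.

Step 2. We blow down the solution to show that
\begin{equation}\label{far}
M=m\qquad\text{and}\qquad\frac{d(t)}{|t|^{1/2}}\to\infty\quad\text{as }t\to-\infty.
\end{equation}

We use the weak Harnack inequality of Krylov and Safonov (see \cite[Chapter VII]{Li}) in the following form. Let $\varphi\ge0$ satisfy $\varphi_t\ge A\varphi_{xx}$ on $\mathbb{R}\times(-\infty,0]$, where $A$ is measurable and lies between two positive constants. Then for every compact set $E\subset\mathbb{R}\times(-\infty,0)$ we have $\|\varphi\|_{L^q(E)}\le C\inf_{\mathcal N}\varphi$. Here $q>0$, $C$ and the neighborhood $\mathcal N$ of $(0,0)$ in $\mathbb{R}\times(-\infty,0]$ depend only on $E$ and the two constants. In particular, if $\inf\varphi=0$, then $\varphi(Rx,R^2t)\to0$ locally in measure as $R\to\infty$.

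Let $\phi$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\phi(s)=s$ near $0$ and $\phi$ constant for $s\ge\frac12\min(m,M)$. Extend $\phi(M-U)$ and $\phi(V-m)$ by this constant outside $D$. By \eqref{lin} both are supersolutions of the above kind, and both have infimum zero. So the rescaled domains $D$ fill $\mathbb{R}\times(-\infty,0)$ locally in measure. As $a$ and $b$ are monotone, this gives the second part of \eqref{far}. Moreover $U^R=U(Rx,R^2t)\to M$ and $V^R=V(Rx,R^2t)\to m$ locally in measure.

By \eqref{growth}, the functions $w^R=R^{-2}w(Rx,R^2t)$ are locally bounded. They satisfy
$$w^R_t=U^R-V^R,\qquad w^R_{xx}=(U^R)^3-(V^R)^3\le M^3-m^3.$$
Integrating the second identity against a cutoff function, and using $U\le M$ and $V>0$, we see that $U^R$ and $V^R$ are locally bounded in $L^3$. Hence they converge locally in $L^1$. A weak limit $w^\infty\ge0$ of $w^R$ therefore satisfies, in the sense of distributions on $\mathbb{R}\times(-\infty,0)$,
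$$w_t^\infty=M-m,\qquad w^\infty_{xx}\le M^3-m^3.$$
For a nonnegative function on this set, the first relation forces $M\le m$ and the second forces $M\ge m$.

After passing to an equivalent solution we have $M=m=1$. Then $U<1<V$ by the strong maximum principle. Thus, in the coordinates of Section \ref{exist} with $\nu=0$, the sets $K_t$ are strictly convex. We use these coordinates from now on, and write $F=f-Y_0$ and $G=g-Y_0$.

Step 3. We show that the sets $K_t$ sweep out a strip. By Lemma \ref{thick},
\begin{equation}\label{iter}
h(t)\ge h(2t)\Big(1-\frac{C|t|^{1/2}}{d(t)}\Big).
\end{equation}
Together with \eqref{far}, this gives $h(t)=O(|t|^{1/2})$.

Fix an early time $t_1$. Put $d=d(t_1)$ and $\lambda=(2h(t_1))^{1/2}$, so that $\lambda=o(d)$. By reflection we may assume that $d=b(t_1)$. Let $L$ be the tangent line of $F(\cdot,t_1)$ at $x=0$. Since $w$ is concave and positive, $|w_x(0,t_1)|\le h(t_1)/d$. Hence $K_t\cap\{x\ge-d\}$ lies in $\{|z-L|\le\lambda^2\}$ for $t\ge t_1$.

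We scale the wave by $\lambda$, shear it and translate it, so that at time $t$ it encloses $\{x\le d-(t-t_1)/\lambda,\ |z-L|\le\lambda^2\}$ and lies in $\{x\le d-(t-t_1)/\lambda+2C_0\lambda\}$. By the avoidance principle it encloses $K_t\cap\{x\ge-d\}$ as long as $t\le\min(0,t_1+2\lambda d)$. If $t_1+2\lambda d\le0$, then $b\le-d+2C_0\lambda<0$ at that time, which is false. So
$$d(t)\ge c|t|h(t)^{-\frac12}\ge c|t|^{\frac34}$$
for early $t$. Iterating \eqref{iter}, we conclude that $h$ is bounded.

As $t\to-\infty$, $F$ decreases, $G$ increases, and $|w-h|\le h|x|/d$ for $|x|\le d$. So the limits of $F$ and $G$ are finite and differ by a positive constant. One is convex and the other is concave, so both are affine. After a shear, a translation in $z$ and a scaling, they are $-\omega$ and $\omega$. We call such a solution \emph{normalized}.

Let $0<v<1$. The wave scaled by $1/v$ has speed $v$ and is wider than the strip $|z|\le\omega$. Using it as an outer barrier on $[t,0]$, we get $d(t)\ge v|t|-C_v$. As $v$ is arbitrary, $d(t)>v|t|$ for all $t$ below some $t_v<0$.

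The function $\delta=2\omega-w=(\omega-G)+(F+\omega)$ is convex in $x$ and lies between $0$ and $2\omega$. By Lemma \ref{thick} it satisfies $\delta_t\le\frac43\delta_{xx}$. Let $\mu=3v/4$. On $\{|x|\le v|t|,\ t_1\le t\le t_v\}$ the maximum principle gives
$$\delta\le4\omega e^{\mu vt}\cosh\mu x+\delta(0,t_1)+\frac{2\omega\,(x^2+3(t-t_1))^{1/2}}{v|t_1|}.$$
Indeed, the right hand side is a supersolution, its first term is at least $2\omega$ on the sides, and the other two terms bound $\delta(\cdot,t_1)$ by convexity. Letting $t_1\to-\infty$, we obtain
\begin{equation}\label{exp}
\delta(x,t)\le4\omega e^{-\mu(v|t|-|x|)}\qquad\text{for }|x|\le v|t|,\ t\le t_v.
\end{equation}

Step 4. We compare the two ends of $K_t$ with the wave. Write the right half of $\partial K_t$ as $x=p(z,t)$, where $z_-(t)\le z\le z_+(t)$. By \eqref{exp}, applied with a larger speed, for every $v\in(0,1)$ we have
\begin{equation}\label{pinf}
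p(z,t)-v|t|\to\infty\quad\text{as }t\to-\infty,\text{ locally uniformly in }|z|<\omega.
\end{equation}
We claim that
\begin{equation}\label{curv}
-p_{zz}\ge3p_z^2+3p_z+1.
\end{equation}

The wave of speed $v$ has the profile $\gamma_v(z)=\gamma(v^2z)/v$. Its slope takes all real values, and $-\gamma_v''=v(3\gamma_v'^2+3v\gamma_v'+v^2)$ by \eqref{wave}. Suppose that \eqref{curv} fails at some point. Then for some $v<1$, $z_0$ and $x_0$, the function
$$\Phi=p(z,t)-\gamma_v(z-z_0)+vt-x_0$$
satisfies $\Phi=\Phi_z=0$ and $\Phi_{zz}>0$ there. After a small change of $x_0$ and $z_0$, it takes the signs $+,-,+$ at that time, and neither of the numbers $z_0\pm\omega/v^2$ equals $\omega$ or $-\omega$.

We regard $\Phi$ as a function on the intersection of $[z_-(t),z_+(t)]$ with $[z_0-\omega/v^2,z_0+\omega/v^2]$. It is a difference of two solutions of \eqref{peq}, so it satisfies the maximum principle. At each end of its domain there are two possibilities. Either the end is an endpoint of the second interval; then $\Phi=+\infty$ there, at this time and at all earlier times. Or it is not; then $\Phi_z\to+\infty$ if it is the left end, and $\Phi_z\to-\infty$ if it is the right end. In the first case the adjacent sign $+$ persists backwards trivially, and in the second the proof of Lemma \ref{sturm} applies. Hence at every earlier time there are points $z_1<z_2<z_3$ at which $\Phi$ has the signs $+,-,+$.

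Since $\Phi(z_2,t)<0$, we have $p(z_2,t)\le v|t|+C$. By \eqref{pinf}, $z_2$ tends to $\omega$ or $-\omega$ along a sequence $t\to-\infty$; say it tends to $\omega$. Then $z_0+\omega/v^2>\omega$, so $\gamma_v'(z-z_0)$ is bounded for $z$ near $\omega$. But for $z\ge z_2$, concavity and \eqref{pinf} give
$$p_z\le\frac{p(z_2,t)-p(0,t)}{z_2}\to-\infty.$$
So $\Phi$ decreases for $z\ge z_2$, which contradicts $\Phi(z_3,t)>0$. This proves \eqref{curv}.

For $k\in\mathbb{R}$ let
$$P(k,t)=\max_{K_t}(x+kz),\qquad P_0(k)=\max_z(\gamma(z)+kz).$$
By \eqref{curv} and \eqref{wave}, $P_{kk}\le(3k^2-3k+1)^{-1}=P_0''$. So $P_0'-P_k$ is nondecreasing in $k$. Its limits as $k\to\pm\infty$ are $\pm\omega-z_\pm(t)$, and these are at most $\delta(0,t)$ in absolute value. Therefore
\begin{equation}\label{supp}
|P(k,t)-b(t)-P_0(k)+P_0(0)|\le|k|\,\delta(0,t).
\end{equation}
The same estimate holds for the left half, with $-x$ and $-a$ in place of $x$ and $b$. Thus $a(t)$ and $b(t)$ determine the support function of $K_t$ on the unit circle up to an error $\delta(0,t)\le Ce^{-c|t|}$.

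Step 5. We prove uniqueness. Let $K_t$ and $K'_t$ be two normalized solutions. Their lengths $b-a$ are continuous and tend to infinity. So there is a sequence of pairs of times $t,t'\to-\infty$ at which $K_t$ and $K'_{t'}$ have the same length. We may assume that $|t'|\ge|t|$. Choose a horizontal vector $\xi$ such that $K_t$ and $K'_{t'}+\xi$ project onto the same interval $[a,b]$ of the $x$-axis. By \eqref{supp}, the Hausdorff distance between these two bodies is at most $\epsilon:=Ce^{-c|t|}$. Since $\omega>3/2$, we have $P_0(k)\ge\frac32|k|-C$. So \eqref{supp} also shows that both bodies contain the rectangle $[a+C,b-C]\times[-1,1]$.

Let $\lambda=1+\epsilon$ and $S(x,z)=(\lambda x,\lambda^2z)$. A point $(x,z)$ of either body can be written as $Q+e$, where $Q$ lies in the other body and $|e|\le\epsilon$. Then
$$S^{-1}(x,z)=\lambda^{-2}Q+(1-\lambda^{-2})\Big[\Big(\frac x{1+\lambda},0\Big)+\frac e{\lambda^2-1}\Big].$$
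The point in square brackets is interior to the rectangle, because $-a$ and $b$ are large. Hence each body lies in the interior of the image of the other under $S$. By the avoidance principle,
\begin{equation}\label{sand}
K'_{t'+s}+\xi\subset S\big(K_{t+s/\lambda^2}\big),\qquad K_{t+s}\subset S\big(K'_{t'+s/\lambda^2}+\xi\big)
\end{equation}
for $s\ge0$, as long as the times involved are at most $0$.

Note that $(\lambda^2-1)|t|\to0$. Take $s=\min(|t'|,\lambda^2|t|)$ in the first inclusion. Then $t+s\to0$ and the right hand side stays bounded. So $t'+s$ and $\xi$ are bounded, and hence so is $t'-t$. Along a subsequence $t'-t\to\tau\le0$ and $\xi\to\xi_\infty$. Passing to the limit in \eqref{sand}, we obtain
$$K'_{s+\tau}+\xi_\infty=K_s\qquad\text{for all }s<0.$$
By forward uniqueness, this holds as long as both solutions are defined. So any two solutions with $\Theta=4\pi$ are equivalent. By Theorem \ref{t1} the crescent is one of them. \qed

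\medskip
\emph{Remark.} We have not classified the solutions with $\Theta\ge6\pi$, and we do not know whether every multiple of $2\pi$ occurs. By analogy with the solutions of Angenent and You \cite{AY} for the curve shortening flow, we expect that further examples can be obtained by joining several waves between parallel parabolas.

\end{document}
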